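\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bfk}{{\bf k}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\Spl}{\mathrm{Sp}}
\newcommand{\RB}{\mathrm{RB}}
\newcommand{\env}{\mathfrak{U}}
\newcommand{\gr}{\operatorname{gr}}
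\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Splitting of operads and PBW theorems]{Splitting of operads and Poincar\'e-Birkhoff-Witt theorems for Rota-Baxter algebras over operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every algebra over the arity-splitting or the power-splitting of an operad has a universal enveloping Rota-Baxter algebra, of weight zero or one respectively. Whether these envelopes satisfy a Poincar\'e-Birkhoff-Witt (PBW) theorem was known for the commutative, associative and Lie operads. This paper settles the question for all connected operads in characteristic zero. In weight one the PBW theorem holds exactly when the derivative of the operad is a free right module. In weight zero it holds exactly when the second derivative satisfies a similar freeness condition. The first condition is inherited by splittings, determines their dimensions and ensures that they preserve Koszulness. We also show that no other nontrivial configuration admits even a general embedding theorem, and that the criterion fails in every positive characteristic.
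\end{abstract}

\subjclass[2020]{18M70, 17B38, 17A30, 16S30}
\keywords{Operad, splitting, Rota-Baxter operator, universal enveloping algebra, PBW-pair, dendriform algebra, pre-Lie algebra, Koszul operad}

\maketitle
\tableofcontents

\section{Introduction}

The dendriform algebras of Loday~\cite{Lo} and the tridendriform algebras of Loday and Ronco~\cite{LR} refine an associative product into two and three operations. Pre-Lie and PostLie algebras do the same for a Lie bracket. These refinements were defined for all binary operads in~\cite{BBGN}. Pei, Bai and Guo~\cite{PBG} then attached a splitting $\calc\Spl(\calp)$ to any operad $\calp$ and any pattern $\calc$, called a configuration. The main cases are the arity-splitting $\cala\Spl(\calp)$ and the power-splitting $\calb\Spl(\calp)$, whose algebras are also called pre- and post-$\calp$-algebras.

Split algebras are closely tied to Rota-Baxter operators. Extending observations of Aguiar~\cite{Ag} and Ebrahimi-Fard~\cite{E}, the main theorems of~\cite{PBG} say that a Rota-Baxter $\calp$-algebra of weight zero or one is an algebra over $\cala\Spl(\calp)$ or $\calb\Spl(\calp)$, and that all algebras over these two splittings arise from relative Rota-Baxter operators. Gubarev and Kolesnikov~\cite{GK1,GK2} proved moreover that every such algebra $D$ embeds into a Rota-Baxter algebra, and hence into its universal enveloping Rota-Baxter algebra $\env(D)$. The envelope was introduced in the associative case in~\cite{EG}.

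An embedding theorem says little about the structure of $\env(D)$. The stronger statement to ask for is a Poincar\'e-Birkhoff-Witt (PBW) theorem: the associated graded algebra of $\env(D)$ should be the envelope of the same space with zero operations. In the language of Mikhalev and Shestakov~\cite{MS}, the two varieties should form a PBW-pair. This question goes back to Guo~\cite{Guo} for associative algebras (see~\cite[Problem~2]{G1}) and is posed for an arbitrary variety in~\cite{G3}. Gubarev answered it for three operads by constructing explicit bases~\cite{G1,G2,G3}. In weight one the answer is positive for associative, Lie and commutative algebras. In weight zero it is positive for Lie algebras and negative for the other two. More recently he constructed the free Poisson Rota-Baxter algebra~\cite{G4}. We know of no criterion for a general operad.

This paper gives such a criterion in both weights (Theorem~\ref{thm:main}). Let $\calp$ be an operad in characteristic zero with $\calp(0)=0$ and $\calp(1)=\bfk\,\id$. Its generators and relations may have any arities, and no finiteness or Koszulness is assumed. Let $\partial\calp$ be its derivative, obtained by marking one input. \emph{In weight one the PBW theorem holds if and only if $\partial\calp$ is a free right $\calp$-module.} This is the PBW property for associative envelopes studied by Khoroshkin~\cite{Kh}. The indecomposables of $\partial\calp$ form an associative algebra $\Phi$. \emph{In weight zero the PBW theorem holds if and only if, in addition, $\partial\Phi$ is a free right $\Phi$-module.} In the positive cases the PBW isomorphism is natural in $D$, and $\env(D)$ is the free product of an explicit algebra with a free $\calp$-algebra.

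Gubarev's six answers follow in characteristic zero, together with many new ones. For example, the theorem holds in both weights for pre-Lie algebras, in weight one only for dendriform and Zinbiel algebras, and in neither weight for Poisson, Leibniz, Jordan and $3$-Lie algebras. We also show that the weight one condition passes from an operad with finite dimensional components to its splittings, and that splitting preserves Koszulness under this condition. So all iterated splittings of the commutative, associative and Lie operads are Koszul and satisfy the PBW theorem in weight one.

The envelope is built by repeatedly adjoining antiderivatives to an algebra with a partially defined derivation. The main point is that no new constants appear. This argument is modelled on the Kolchin-Ostrowski theorem in differential algebra~\cite{Ko} and its analogue for difference fields~\cite{Ka}. The use of free right modules for PBW theorems is due to Dotsenko and Tamaroff~\cite{DT}, and their use for $\partial\calp$ to Khoroshkin~\cite{Kh}; see also~\cite{DU}.

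The paper is arranged as follows. Section~\ref{sec:pbw} introduces the two conditions, and Section~\ref{sec:exam} tests them on examples. Section~\ref{sec:spl} describes the splittings of an operad satisfying the first condition. Section~\ref{sec:rb} proves the PBW criterion and then treats other configurations and positive characteristic. The proof of the criterion uses only Section~\ref{sec:pbw} and Section~\ref{ss:recall}.

\section{PBW properties of operads}
\label{sec:pbw}

In this section we define two freeness conditions on an operad. Neither mentions splittings or Rota-Baxter operators.

Except in Example~\ref{ex:charp}, the ground field $\bfk$ has characteristic zero. An operad is {\bf connected} if it has no constants and its only unary operations are multiples of the identity. Throughout, $\calp$ is a connected symmetric operad. We identify an $\BS$-module $F$ with its Schur functor $F(V)=\bigoplus_n F(n)\ot_{\BS_n}V^{\ot n}$, and write $\ot$ and $\circ$ for the tensor product and the composition of such functors~\cite{LV}. An algebra is {\bf abelian} if all operations of arity at least two vanish on it. We write $D^0$ for the abelian algebra on the underlying space of $D$.

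\subsection{Free right modules}
\label{ss:mod}
Let $\calo$ be a connected operad. We allow finitely many colors, in which case a vector space means a family of spaces indexed by the colors.

\begin{lemma}\label{lem:tri}
Let $F$ and $G$ be $\BS$-modules and let $\theta_D:F(D)\to G(D)$ be linear maps that are natural in the $\calo$-algebra $D$. If $\theta_D$ is bijective for all abelian $D$, then it is bijective for all $D$.
\end{lemma}

\begin{proof}
The restriction $\theta':F(V)\to G(\calo(V))$ of $\theta_{\calo(V)}$ is natural in the space $V$, so it preserves the degree in $V$. By naturality for the structure map $\calo(D)\to D$, the map $\theta_D$ is $\theta'$ followed by $G(\calo(D))\to G(D)$. Since $\calo$ is connected, $\theta_D$ sends tensors of degree $n$ to tensors of degree at most $n$, and its component of degree $n$ involves no operation of $D$. So $\theta_D$ is triangular with diagonal $\theta_{D^0}$.
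\end{proof}

Let $N$ be a right $\calo$-module and $D$ an $\calo$-algebra. The space $N\circ_\calo D$ is the quotient of $N(D)$ in which $(\mu\circ_i\nu)(\ldots)$ is identified with $\mu(\ldots,\nu(\ldots),\ldots)$ for $\mu\in N$ and $\nu\in\calo$. It is filtered by the images of the spaces $\bigoplus_{j\le n}N(j)\ot D^{\ot j}$. Let $N_\dec$ be the $\BS$-submodule spanned by the $\mu\circ_i\nu$ with $\nu$ of arity at least two, and put $\overline N=N/N_\dec$. There is a canonical surjection
$$\kappa_D:\ \overline N(D)=N\circ_\calo D^0\longrightarrow \gr(N\circ_\calo D).$$
Identify $\overline N$ with any equivariant complement of $N_\dec$. This gives maps
$$\pi:\overline N\circ\calo\to N,\qquad \pi_D:\overline N(D)\to N\circ_\calo D.$$
The module $N$ is {\bf free} if it is isomorphic to $F\circ\calo$ for an $\BS$-module $F$. The equivalence of the first two statements below is the criterion of~\cite{DT}.

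\begin{lemma}\label{lem:free}
The following statements are equivalent.
\begin{enumerate}
\item $N$ is free.
\item $N\circ_\calo D$ is naturally isomorphic to a Schur functor of the underlying space of $D$.
\item $\kappa_D$, or equivalently $\pi_D$, is bijective for every algebra $D$.
\item $\kappa_D$ is bijective for every free algebra $D$, or equivalently $\pi$ is bijective.
\end{enumerate}
Further, a morphism of free modules is bijective if and only if it induces a bijection on the quotients $\overline N$.
\end{lemma}

\begin{proof}
An element of $N_\dec$ lowers the filtration degree. So by induction $\pi_D$ maps the tensors of degree at most $n$ onto the $n$-th term of the filtration, and $\gr\pi_D=\kappa_D$. Thus $\pi_D$ is bijective exactly when $\kappa_D$ is. For $D=\calo(V)$, the map $\pi_D$ is $\pi$ evaluated at $V$. Now (c)$\Rightarrow$(d)$\Rightarrow$(a)$\Rightarrow$(b) is clear. Since $\pi_D$ is bijective for abelian $D$, Lemma~\ref{lem:tri} gives (b)$\Rightarrow$(c). It also gives the last statement.
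\end{proof}

\subsection{The first and second derivatives}
For an $\BS$-module $F$ put $\partial^qF(n)=F(n+q)$. The last $q$ inputs are called {\bf marked}, and the arity $n$ counts the others. Thus $\partial F(V)$ is the part of $F(V\oplus\bfk w)$ that is linear in $w$. We have
$$\partial(F\ot G)=(\partial F\ot G)\oplus(F\ot\partial G),\qquad \partial(F\circ G)=(\partial F\circ G)\ot\partial G.$$

Composition in the unmarked inputs makes $\partial^q\calp$ a right $\calp$-module. The free product of a $\calp$-algebra $A$ with a free algebra is
\begin{equation}\label{eq:cop}
A*\calp(Y)=\bigoplus_{q\ge0}(\partial^q\calp\circ_\calp A)\ot_{\BS_q}Y^{\ot q},
\end{equation}
since both sides are obtained from $\calp(A\oplus Y)$ by evaluating products of elements of $A$. Composition in the marked input makes $U_\calp(A):=\partial\calp\circ_\calp A$ an associative algebra, whose left modules are the $A$-modules. Put
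$$\Phi=\Phi_\calp:=\overline{\partial\calp}.$$
Then $\Phi(V)=U_\calp(V^0)$ is a graded algebra with $\bfk$ in degree zero, and $\partial\Phi(V)\subseteq\Phi(V\oplus\bfk w)$ is a graded right $\Phi(V)$-module.

\begin{defn}\label{de:pbw}
\begin{enumerate}
\item The operad $\calp$ is {\bf PBW of order one} if $\partial\calp$ is a free right $\calp$-module.
\item It is {\bf PBW of order two} if, in addition, $\partial\Phi(V)$ is a free graded right $\Phi(V)$-module for every $V$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:cop}
Let $\calp$ be PBW of order one. Then every $\partial^q\calp$ is a free right $\calp$-module. Moreover there are $\BS_p\times\BS_q$-submodules $F(p,q)\subseteq\calp(p+q)$, with equality for $p\le1$, such that evaluation is a bijection
$$\bigoplus_{p,q}F_{p,q}(A,Y)\longrightarrow A*\calp(Y),\qquad F_{p,q}(A,Y):=F(p,q)\ot_{\BS_p\times\BS_q}(A^{\ot p}\ot Y^{\ot q}),$$
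for every $\calp$-algebra $A$ and every space $Y$.
\end{lemma}

\begin{proof}
If $\partial^q\calp\cong G\circ\calp$, then $\partial^{q+1}\calp\cong(\partial G\circ\calp)\ot\partial\calp\cong(\partial G\ot\Phi)\circ\calp$ as right modules. This proves the first claim. Let $F(p,q)$ be an $\BS_p\times\BS_q$-stable complement of $(\partial^q\calp)_\dec(p)$, a space which is zero for $p\le1$. Then apply Lemma~\ref{lem:free} to Eq.~\eqref{eq:cop}.
\end{proof}

Let $\calp_+$ be the two-colored operad whose algebras $(B,M)$ consist of a $\calp$-algebra $B$ and a $B$-module $M$. If we give the marked inputs the color of $M$, then $\partial^q\calp$ becomes a right $\calp_+$-module. Put
$$T(B,M):=\Big(\bigoplus_{q\ge0}\partial^q\calp\Big)\circ_{\calp_+}(B,M).$$
This is the quotient of $\calp(B\oplus M)$ in which the operations of $B$ and its action on $M$ are evaluated. So a homomorphism $T(B,M)\to S$ amounts to a homomorphism $B\to S$ together with a $B$-module map $M\to S$.

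\begin{prop}\label{pp:two}
The following statements are equivalent.
\begin{enumerate}
\item $\calp$ is PBW of order two.
\item $\partial^2\calp$ is a free right $\calp_+$-module.
\item $\partial^q\calp$ is a free right $\calp_+$-module for every $q\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
The indecomposables of the $\calp_+$-module $\partial^2\calp$ are $\Psi:=\partial\Phi/(\partial\Phi)\Phi_{>0}$. So (b) says that the composition map
$$\gamma:(\Psi\circ\calp)\ot\partial\calp\ot\partial\calp\longrightarrow\partial^2\calp$$
is bijective. Let $N_1$ be the $\calp_+$-module obtained from $\partial^2\calp$ by forbidding compositions in the first marked input. Then $\overline{N_1}=\partial\Phi$. The map $\pi$ of $N_1$ is the derivative $\partial\pi:(\partial\Phi\circ\calp)\ot\partial\calp\to N_1$ of $\pi:\Phi\circ\calp\to\partial\calp$.

We first show that (b) implies that $\pi$ is bijective. This is clear in arity $0$. Suppose that it holds in arities less than $n$, where $n\ge1$. In these arities $\gamma$ identifies $N_1$ with the free module $((\Psi\ot\Phi)\circ\calp)\ot\partial\calp$. The map $\pi$ of a module in arities less than $n$ depends only on the components in those arities. So by Lemma~\ref{lem:free}, $\partial\pi$ is bijective in arity $n-1$. That is, $\pi$ is bijective in arity $n$.

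To compare (a) and (b) we may therefore assume that $\calp$ is PBW of order one. Then $\gamma$ is a morphism from the free module on $\Psi\ot\Phi$ to the free module $N_1$. On indecomposables it is the multiplication $\Psi\ot\Phi\to\partial\Phi$. By the graded Nakayama lemma, this multiplication is bijective exactly when $\partial\Phi$ is free over $\Phi$. Hence (a) and (b) are equivalent by Lemma~\ref{lem:free}.

Finally assume (b). Statement (c) is clear for $q\le1$. Since freeness can be tested with any complement, we may ignore the action of $\BS_q$, that is, give the marked inputs distinct colors. Suppose that composition is a bijection $(G\circ\calp)\ot(\partial\calp)^{\ot q}\to\partial^q\calp$. Differentiate it, and use $\gamma$ to expand each factor $\partial^2\calp$ that appears. We obtain a bijection
$$(G'\circ\calp)\ot(\partial\calp)^{\ot(q+1)}\longrightarrow\partial^{q+1}\calp,\qquad G'=\partial G\oplus(G\ot\Psi)^{\oplus q}.$$
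It is again given by composition, where in the $i$-th copy of $G\ot\Psi$ we insert $\Psi$ in the $i$-th marked input of $G$. This proves (c) by induction. The converse is trivial.
\end{proof}

\section{Examples of PBW properties of operads}
\label{sec:exam}

We now test the two conditions on some familiar operads, binary and otherwise.

\subsection{The condition of order one}
Khoroshkin~\cite{Kh} showed that the operads of commutative, associative, Lie, pre-Lie and Zinbiel algebras are PBW of order one, and that those of Poisson, permutative and Leibniz algebras are not. We add three negative cases.

\begin{prop}\label{pp:neg}
The operad of Jordan algebras and, for $n\ge3$, the operads of $n$-Lie algebras and of totally associative $n$-algebras are not PBW of order one.
\end{prop}

\begin{proof}
We exhibit a nonzero element in the kernel of $\pi_A:\Phi(A)\to U_\calp(A)$ for a free algebra $A$. All letters below are distinct free generators.

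The Jordan operad has no relation of arity three. So the degree two part of $\Phi(A)$ is $A^{\ot2}$, with $\pi_A(a\ot b)=L_aL_b$ for the multiplication operators $L_a$. The identity $[L_{ab},L_c]+[L_{bc},L_a]+[L_{ca},L_b]=0$ gives the required element.

In the two $n$-ary cases we have $\Phi(n-1)=\calp(n)$. For total associativity, the two different tensors
$$((x_1,\ldots,x_n),x_{n+1},\ldots,x_{2n-2},-),\qquad (x_1,(x_2,\ldots,x_{n+1}),x_{n+2},\ldots,x_{2n-2},-)$$
have the same image. For $n$-Lie algebras let $X=x_1\wedge\cdots\wedge x_{n-1}$ and $Y=y_1\wedge\cdots\wedge y_{n-1}$. The $n$-Jacobi identity reads $[\ad_X,\ad_Y]=\ad_{X\cdot Y}$, where $X\cdot Y=\sum_i y_1\wedge\cdots\wedge\ad_X(y_i)\wedge\cdots\wedge y_{n-1}$. So $X\cdot Y+Y\cdot X\in\Lambda^{n-1}A$ lies in the kernel. For $n\ge3$ its terms have distinct sets of factors of degree one, so it is nonzero.
\end{proof}

\subsection{The condition of order two}
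The {\bf series} of an $\BS$-module $F$ with finite dimensional components is $\sum_n\dim F(n)\,t^n/n!$. When $\calp$ has finite dimensional components, we write $f$ and $\phi$ for the series of $\calp$ and $\Phi$, and $h$ for the compositional inverse of $f$. If $\calp$ is PBW of order one, then $f'=\phi(f)$, so $\phi=1/h'$.

\begin{prop}\label{pp:extwo}
Connected free operads and the operads of Lie and pre-Lie algebras are PBW of order two. The operads of commutative, associative, Zinbiel and dendriform algebras are not.
\end{prop}

\begin{proof}
A tree with a marked leaf is a path with arbitrary trees attached. So for a free operad $\calt(W)$ the module $\partial\calp$ is free and $\Phi$ is the tensor algebra on $\partial W$. Then $\partial\Phi=\Phi\ot\partial^2W\ot\Phi$ is free. For Lie algebras $\Phi(V)=S(V)$, and $\partial\Phi(V)$ is free of rank one.

For left pre-Lie algebras, $\Phi(V)$ is generated by left and right multiplications, with
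$$L_xL_y=L_yL_x,\qquad L_xR_y=R_yL_x-R_yR_x.$$
Hence it is spanned by the products $uv$, where $u$ is a word in the $R_x$ and $v$ is a commutative monomial in the $L_x$. Here $h=te^{-t}$~\cite{CL}, so $\phi=e^t/(1-t)$ and these products form a basis. In $\partial\Phi(V)$, the basis elements containing $R_w$ span a free submodule, with basis the elements $uR_w$. Modulo this submodule we have $uL_w\equiv L_wu$, so the quotient is free on $L_w$. Thus $\partial\Phi(V)$ is free.

If $\calp$ is PBW of order two, then $\phi'/\phi$ is the series of $\Psi$ and has nonnegative coefficients. For the last four operads $1/h'$ equals $1+t$, $(1+t)^2$, $(1+t)^2$ and $(1+t)^3/(1-t)$ respectively. In each case the coefficient of $t$ in the logarithmic derivative is negative.
\end{proof}

\section{Splittings of operads with the PBW property}
\label{sec:spl}

In this section we recall the link between splittings and Rota-Baxter operators and use it to describe free split algebras. We then show that the PBW property of order one passes to splittings, and that Koszulness passes with it.

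\subsection{Splittings and Rota-Baxter operators}
\label{ss:recall}
Let $\lambda\in\{0,1\}$, with the convention $0^0=1$. Any nonzero weight is reduced to $1$ by rescaling the operator. For $n$-tuples $\vec x,\vec y$ and $\emptyset\ne I\subseteq[n]=\{1,\ldots,n\}$, let $\vec x_I\vec y$ be the tuple with entries $y_i$ for $i\in I$ and $x_i$ otherwise. A {\bf Rota-Baxter operator of weight $\lambda$} on a $\calp$-algebra $S$ is a linear map $P:S\to S$ such that
\begin{equation}\label{eq:rb}
\omega(P\vec x)=P\Big(\sum_I\lambda^{|I|-1}\omega\big((P\vec x)_I\vec x\big)\Big),\qquad\omega\in\calp(n),\ n\ge2.
\end{equation}
Put $S[\epsilon]=S\ot\bfk[\epsilon]/(\epsilon^2-\lambda\epsilon)$. Then Eq.~\eqref{eq:rb} says that the graph $\Gamma_P=\{Px+\epsilon x\mid x\in S\}$ is a subalgebra of $S[\epsilon]$. Let $\RB_\lambda(\calp)$ be the operad of such algebras $(S,P)$.

Write $\calq_0=\cala\Spl(\calp)$ and $\calq_1=\calb\Spl(\calp)$. These connected operads are generated by operations $\omega_I$ for $\omega\in\calp(n)$, denoted by $\binom{\omega}{e_I}$ or $\calc\Spl_I(\omega)$ in~\cite{PBG}. Here $I$ is a singleton for $\lambda=0$ and any nonempty subset of $[n]$ for $\lambda=1$. We set $\omega_I=0$ for the other $I$, and $\omega_\star=\sum_I\omega_I$. We use the following results; see also~\cite[Section~3]{GK2}.

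\begin{theorem}[{\cite[Section~5]{PBG}}]\label{thm:pbg}
\begin{enumerate}
\item A Rota-Baxter $\calp$-algebra of weight $\lambda$ is a $\calq_\lambda$-algebra under $\omega_I(\vec x)=\lambda^{|I|-1}\omega((P\vec x)_I\vec x)$. This defines a morphism $\xi:\calq_\lambda\to\RB_\lambda(\calp)$.
\item Let $D$ be a space with operations $\omega_I$ and let $D'=\{a'\mid a\in D\}$ be a copy of $D$. Then $D$ is a $\calq_\lambda$-algebra if and only if $\widehat D:=D\oplus D'$ is a $\calp$-algebra under
$$\omega(\vec a+\vec b\,')=\omega_\star(\vec a)+\sum_I\omega_I(\vec a_I\vec b)'.$$
\item Let a $\calp$-algebra $E=B\oplus K$ be the sum of a subalgebra $B$ and an ideal $K$. If $\lambda=0$, assume that products with at least two arguments in $K$ vanish. If a linear map $\alpha:K\to B$ satisfies $\omega(\alpha\vec u)=\alpha\big(\sum_I\omega((\alpha\vec u)_I\vec u)\big)$, then $K$ is a $\calq_\lambda$-algebra under $\omega_I(\vec u)=\omega((\alpha\vec u)_I\vec u)$.
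\end{enumerate}
\end{theorem}

Item (b) can serve as the definition of $\calq_\lambda$ and shows that it does not depend on a presentation of $\calp$. Item (c) follows from (a) for the operator $P(b+u)=\alpha(u)-\lambda b$, whose graph is the subalgebra $\{\alpha u+\epsilon u\}+(\epsilon-\lambda)B$ of $E[\epsilon]$. We write $D_\star$ for the subalgebra $D$ of $\widehat D$.

\subsection{Free split algebras}
The first lemma needs no PBW hypothesis.

\begin{lemma}\label{lem:freesplit}
Let $D=\calq_\lambda(X)$ be a free algebra and let $\widetilde X$ be a copy of $X$. Let $E$ be $D_\star*\calp(\widetilde X)$ if $\lambda=1$, and its quotient by the terms of degree at least two in $\widetilde X$ if $\lambda=0$. Then the homomorphism $p:E\to\widehat D$ that fixes $D_\star$ and sends $\tilde x$ to $x'$ is bijective.
\end{lemma}

\begin{proof}
Write $E=D_\star\oplus K$, where $K$ is the part of positive degree in $\widetilde X$. Define $\alpha:K\to D$ by $p(u)=\alpha(u)'$. Since $p$ is a homomorphism, we have
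$$\alpha\big(\omega((\alpha\vec u)_I\vec u)\big)=\omega_I(\alpha\vec u).$$
Summing over $I$ gives the hypothesis of Theorem~\ref{thm:pbg}(c). So $K$ is a $\calq_\lambda$-algebra and $\alpha$ is a homomorphism. Let $s:D\to K$ be the homomorphism with $s(x)=\tilde x$. Then $\alpha s=\id$, and therefore $\omega(\vec a_I(s\vec b))=s(\omega_I(\vec a_I\vec b))$. Hence $a+b'\mapsto a+s(b)$ is a $\calp$-algebra homomorphism $\widehat D\to E$. It is a right inverse of $p$ because $\alpha s=\id$. It is a left inverse because this holds on $D_\star$ and $\widetilde X$, which generate $E$.
\end{proof}

\begin{theorem}\label{thm:series}
Let $\calp$ be PBW of order one. There are natural isomorphisms
$$\calq_0(X)\cong\Phi(\calq_0(X))\ot X,\qquad \calq_1(X)\cong\bigoplus_{p\ge0,\,q\ge1}F_{p,q}(\calq_1(X),X).$$
If $\calp$ has finite dimensional components, then the series of $\calq_0$ and $\calq_1$ are the compositional inverses of $t\,h'(t)$ and $h(2t)-h(t)$ respectively.
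\end{theorem}

\begin{proof}
The isomorphisms follow from Lemmas~\ref{lem:freesplit} and~\ref{lem:cop}. Taking $A$ free in Lemma~\ref{lem:cop} gives $\sum\dim F(p,q)\,a^py^q/(p!\,q!)=f(h(a)+y)$. So the series $g$ of $\calq_\lambda$ satisfies $g=t\phi(g)$ for $\lambda=0$ and $2g=f(h(g)+t)$ for $\lambda=1$. It remains to solve for $t$.
\end{proof}

Thus $\calq_0$ is the $\BS$-module of rooted trees in which the set of children of each vertex is decorated by $\Phi$. For the Lie operad this is the description of free pre-Lie algebras by Chapoton and Livernet~\cite{CL}.

\subsection{Iterated splittings and Koszulness}

\begin{theorem}\label{thm:her}
If $\calp$ is PBW of order one and has finite dimensional components, then so do $\cala\Spl(\calp)$ and $\calb\Spl(\calp)$.
\end{theorem}

\begin{proof}
Write $\calq=\calq_\lambda$. We bound $\Phi_\calq$ from above. Let $V$ be an abelian $\calq$-algebra, $N=\Phi_\calq(V)z$ the free $V$-module on one generator, and $D=V\oplus N$ the split null extension. In $\widehat D$, the space $N\oplus N'$ is a module over the abelian $\calp$-algebra $V\oplus V'$.

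Let $H$ be $\Phi(V\oplus V')$ if $\lambda=1$, and its quotient by the terms of degree at least two in $V'$ if $\lambda=0$. Then $H$ acts on $N\oplus N'$. Write $H=\Phi(V)\oplus J$, where $J$ is the ideal of elements of positive degree in $V'$. We have $JN\subseteq N'$ and $HN'\subseteq N'$. For $\lambda=0$ we also have $JN'=0$.

The map $\sigma(a)=a+a'$ is a homomorphism $D_\star\to\widehat D$, and it induces $\sigma:\Phi(V)\to H$. With $\Delta u=\sigma(u)-u\in J$ we obtain
\begin{equation}\label{eq:leib}
(uy)'=(\Delta u)y+\sigma(u)y',\qquad u\in\Phi(V),\ y\in N.
\end{equation}
The map $\Delta$ is injective on $\Phi_{>0}(V)$. Indeed, if $u$ has degree $n$, then erasing the prime in the part of $\Delta u$ that is linear in $V'$ gives $nu$. Choose a complement $C$ of $\Delta\Phi(V)$ in $J$, natural in $V$.

Define subspaces $Z_i\subseteq N$ by $Z_0'=Hz'$ and $Z_{i+1}'=CZ_i$. Put $L_i=Hz'+\sum_{j<i}JZ_j$. This is an $H$-submodule of $N'$ containing $Z_i'$. By Eq.~\eqref{eq:leib}, we have $(uy)'\equiv(\Delta u)y$ modulo $L_i$ for $y\in Z_i$. Hence
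$$L_{i+1}=L_i+(\Phi(V)Z_i)'+Z_{i+1}'.$$
So $N_0:=\sum_i\Phi(V)Z_i$ satisfies $N_0'=\bigcup_iL_i$, and $N_0\oplus N_0'$ is stable under $H$. By the definition of $\widehat D$, this means that $N_0$ is a submodule of $N$ over the $\calq$-algebra $V$. It contains $z$, so $N_0=N$.

Therefore $\Phi_\calq$ is a quotient of $\Phi\ot\big(\bigoplus_iC^{\ot i}\big)\ot H_\lambda$, where $H_0=\Phi$ and $H_1=H$. The series of $C$ is $t\phi'-\phi+1$ for $\lambda=0$ and $\phi(2t)-2\phi(t)+1$ for $\lambda=1$. So the series of $\Phi_\calq$ is bounded coefficientwise by
$$\frac{\phi^2}{\phi-t\phi'}=\frac1{(t\,h')'}\qquad\text{or}\qquad\frac{\phi(t)\phi(2t)}{2\phi(t)-\phi(2t)}=\frac1{(h(2t)-h(t))'}$$
respectively. By Theorem~\ref{thm:series}, substituting the series $g$ of $\calq$ in this bound gives $g'$. Thus $\dim(\Phi_\calq\circ\calq)(n)\le\dim\partial\calq(n)<\infty$ for all $n$. So the surjection $\pi:\Phi_\calq\circ\calq\to\partial\calq$ is bijective.
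\end{proof}

Splitting does not preserve Koszulness in general~\cite{Va}. It does under the PBW hypothesis.

\begin{theorem}\label{thm:kos}
Let $\calp$ be PBW of order one. Then the arity- and power-splittings of the minimal model of $\calp$ are minimal models of $\cala\Spl(\calp)$ and $\calb\Spl(\calp)$. In particular, if $\calp$ is Koszul, then so are these two splittings.
\end{theorem}

\begin{proof}
Let $\calm=(\calt(W),\delta)\to\calp$ be the minimal model, with $W$ in nonnegative degrees and arities at least two. We apply the preceding constructions to graded spaces, with the usual sign rule. The splitting of $\calt(W)$ is the free operad on the elements $w_I$. Give it the derivation $\delta(w_I)=(\delta w)_I$. Each $(\mu\circ_i\nu)_J$ equals $\mu_I\circ_i\nu_K$ or $\mu_I\circ_i\nu_\star$, where the case and the sets $I,K$ depend only on $J$, $i$ and the arities. So $\delta(\tau_I)=(\delta\tau)_I$ for all $\tau$, by induction on trees. In particular $\delta^2=0$. This differential is decomposable, and the homology in degree zero is $\calq_\lambda$. We must show that there is no other homology.

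We first claim that $\overline{\partial^q\calm}\to\overline{\partial^q\calp}$ is a quasi-isomorphism. Both right modules are free once differentials are forgotten, by Proposition~\ref{pp:extwo} and Lemma~\ref{lem:cop}. For a free module $N$, the filtration of Section~\ref{ss:mod} has graded object $\overline N\circ\calo$, and the graded pieces of $N_\dec(n)$ involve only the $\overline N(j)$ with $j<n$. So if the claim holds in arities less than $n$, then the decomposable parts in arity $n$ are quasi-isomorphic by the K\"unneth formula. The five lemma then gives the claim in arity $n$.

Now let $D$ be the free algebra over the splitting of $\calm$ on a space $X$ of degree zero. The map $p$ of Lemma~\ref{lem:freesplit} commutes with the differentials. So by Eq.~\eqref{eq:cop} the complex $D$ has a filtration, finite in each degree in $X$, with graded complex
$$\bigoplus_q\overline{\partial^q\calm}(D)\ot_{\BS_q}X^{\ot q}.$$
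Here $q=1$ for $\lambda=0$ and $q\ge1$ for $\lambda=1$. The part of degree $n$ in $X$ involves only parts of $D$ of smaller degree in $X$. By the claim and induction on $n$, the homology of $D$ is concentrated in homological degree zero.

Finally, a quadratic operad is Koszul exactly when the generators of homological degree $i$ in its minimal model have weight $i+1$~\cite[Chapter~6]{LV}. Splitting preserves both gradings.
\end{proof}

\begin{coro}\label{co:iter}
Let $\calp$ be the operad of commutative, associative or Lie algebras, and write $h=\sum h_nt^n$. An operad obtained from $\calp$ by $a$ arity-splittings and $b$ power-splittings, in any order, is Koszul and PBW of order one. Its series is the compositional inverse of $\sum_nn^a(2^n-1)^bh_nt^n$.
\end{coro}

Earlier instances include the Koszulness of the pre-Lie operad~\cite{CL}, of the PostLie operad~\cite{Va2} and of iterated splittings of the associative operad~\cite{Vat,Va}. For two arity-splittings of the Lie operad, a Gr\"obner-Shirshov basis was recently found in~\cite{ZGZ}.

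\section{Splittings of operads and universal enveloping Rota-Baxter algebras}
\label{sec:rb}

In this section we prove the PBW criterion and then examine its hypotheses. The morphism $\xi$ makes $\RB_\lambda(\calp)$ a right $\calq_\lambda$-module. The {\bf universal enveloping Rota-Baxter algebra} of a $\calq_\lambda$-algebra $D$ is
$$\env_\lambda(D)=\RB_\lambda(\calp)\circ_{\calq_\lambda}D.$$
The functor $\env_\lambda$ is left adjoint to the functor of Theorem~\ref{thm:pbg}(a). We write $j:D\to\env_\lambda(D)$ for the unit.

\begin{defn}
We say that {\bf the PBW theorem of weight $\lambda$ holds for $\calp$} if the canonical surjection $\kappa_D:\env_\lambda(D^0)\to\gr\env_\lambda(D)$ is bijective for every $\calq_\lambda$-algebra $D$.
\end{defn}

This is the PBW-pair property of~\cite{MS}. By Lemma~\ref{lem:free} it is equivalent to the freeness of the right $\calq_\lambda$-module $\RB_\lambda(\calp)$, and to the existence of a natural linear isomorphism $\env_\lambda(D)\cong\env_\lambda(D^0)$.

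\subsection{Differential pairs and their extensions}
We construct a Rota-Baxter operator through its inverse, which at first is only partially defined.

\begin{defn}
\begin{enumerate}
\item A {\bf differential pair} $(B,A,d)$ of weight $\lambda$ consists of a $\calp$-algebra $A$, a subalgebra $B$ and a linear map $d:B\to A$ such that $b\mapsto b+\epsilon\,db$ is a homomorphism $B\to A[\epsilon]$. Explicitly,
\begin{equation}\label{eq:der}
d\,\omega(\vec b)=\sum_I\lambda^{|I|-1}\omega\big(\vec b_I(d\vec b)\big).
\end{equation}
\item The pair is {\bf graded} if the algebra $A$ has a grading by positive integers for which $B$ is a graded subalgebra and $d$ sends every homogeneous element to a sum of elements of smaller degree.
\item A {\bf realization} of the pair in a Rota-Baxter algebra $(S,P)$ of weight $\lambda$ is a homomorphism $\psi:A\to S$ such that $\psi(b)=P\psi(db)$ for all $b\in B$.
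\end{enumerate}
\end{defn}

For a $\calq_\lambda$-algebra $D$ put
$$B_0(D)=D_\star,\qquad A_0(D)=\begin{cases}T(D_\star,D'),&\lambda=0,\\ \widehat D,&\lambda=1,\end{cases}\qquad d(a)=a'.$$
For $\lambda=0$ the algebra $A_0(D)$ maps onto $\widehat D$, so it contains $D\oplus D'$. In both cases we obtain a differential pair with $d$ injective. If $D$ is abelian, then the pair is graded, with $D'$ in degree one and $D$ in degree two.

\begin{lemma}\label{lem:init}
The map $\psi\mapsto\psi d$ is a bijection from the realizations of $(B_0(D),A_0(D),d)$ in $(S,P)$ to the $\calq_\lambda$-algebra homomorphisms $D\to S$.
\end{lemma}

\begin{proof}
Let $\varphi:D\to S$ be linear. A realization with $\psi d=\varphi$ must send $a'$ to $\varphi(a)$ and $a$ to $P\varphi(a)$. These values define a homomorphism on $A_0(D)$ exactly when
$$\varphi(\omega_I(\vec a))=\lambda^{|I|-1}\omega\big((P\varphi\vec a)_I(\varphi\vec a)\big)\quad\text{and}\quad P\varphi(\omega_\star(\vec a))=\omega(P\varphi\vec a)$$
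for all $\omega$ and $I$. The first condition says that $\varphi$ is a homomorphism. It implies the second by Eq.~\eqref{eq:rb}.
\end{proof}

Let $\calp$ be PBW of order one, $(B,A,d)$ a differential pair and $\iota:Y\to A$ a linear map. Put
$$B^+=B*\calp(Y),\qquad A^+=A*\calp(Y).$$
By Lemma~\ref{lem:cop} we have $B^+\subseteq A^+$. The assignments $b\mapsto b+\epsilon\,db$ and $y\mapsto y+\epsilon\,\iota(y)$ define a homomorphism $B^+\to A^+[\epsilon]$. So we get a pair $(B^+,A^+,d^+)$ in which $d^+$ extends $d$ and $d^+y=\iota(y)$. We call it the {\bf extension along $\iota$}. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:ext}
\begin{enumerate}
\item Every realization of $(B,A,d)$ extends uniquely to a realization of $(B^+,A^+,d^+)$.
\item If $(B,A,d)$ is graded and $d+\iota:B\oplus Y\to A$ is injective, then $(B^+,A^+,d^+)$ is graded and $d^+$ is injective.
\end{enumerate}
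\end{lemma}

\begin{proof}
(a) We must set $\psi(y)=P\psi(\iota y)$, and this determines a homomorphism on $A^+$. The elements $b\in B^+$ with $\psi(b)=P\psi(d^+b)$ form the preimage of $\Gamma_P$ under a homomorphism $B^+\to S[\epsilon]$. So they form a subalgebra, and it contains $B$ and $Y$.

(b) Choose a basis of $Y$ and give each basis element $y$ a positive degree larger than all degrees occurring in $\iota(y)$. By Eq.~\eqref{eq:der} the extended pair is then graded.

For the injectivity, first consider for $p\ge1$ the $\BS_p$-equivariant map
$$d^{[p]}=\sum_{\emptyset\ne I\subseteq[p]}\lambda^{|I|-1}d^I:\ B^{\ot p}\longrightarrow A^{\ot p},$$
where $d^I$ applies $d$ to the factors in $I$. We claim that it is injective. Grade both sides by the total degree of the last $p-1$ factors. The term $d^{\{1\}}$ preserves this degree and is injective, while all other terms lower it. So if $w\ne0$ has top component $w_e$, then $d^{[p]}w$ has the nonzero component $d^{\{1\}}w_e$ in degree $e$.

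Now decompose $B^+$ and $A^+$ as in Lemma~\ref{lem:cop}. By Eq.~\eqref{eq:der}, $d^+$ does not raise the number $q$ of arguments from $Y$. The part $d_0$ of $d^+$ that preserves $q$ maps $F_{p,q}(B,Y)$ to $F_{p,q}(A,Y)$. It is zero for $p=0$ and is induced by $d^{[p]}$ for $p\ge1$. Taking coinvariants is exact in characteristic zero, so $d_0$ is injective on $F_{p,q}(B,Y)$ for $p\ge1$.

Suppose that $d^+b=0$, where $b=b_m+\cdots+b_0$, the element $b_q$ has $q$ arguments from $Y$, and $b_m\ne0$. Then $m\ge1$ since $d$ is injective. The component of $d^+b$ with $q=m$ is $d_0b_m$. Hence
$$b_m\in F_{0,m}(B,Y)=\calp(m)\ot_{\BS_m}Y^{\ot m}.$$
Next consider the component of $d^+b$ in
$$F_{1,m-1}(A,Y)=A\ot G,\qquad G:=\calp(m)\ot_{\BS_{m-1}}Y^{\ot(m-1)}.$$
Only $b_m$ and $b_{m-1}$ contribute to it. The contribution of $b_{m-1}$ lies in $d(B)\ot G$. The contribution of $b_m$ is $(\iota\ot\id)(c)$, where $c\in Y\ot G$ is obtained from $b_m$ by singling out one argument in all $m$ ways. Since $d+\iota$ is injective, we get $c=0$. But the evaluation map $Y\ot G\to\calp(Y)$ sends $c$ to $m\,b_m$. So $b_m=0$, a contradiction.
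\end{proof}

\subsection{The Poincar\'e-Birkhoff-Witt theorem}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\calp$ be a connected operad over a field of characteristic zero.
\begin{enumerate}
\item The PBW theorem of weight one holds for $\calp$ if and only if $\calp$ is PBW of order one.
\item The PBW theorem of weight zero holds for $\calp$ if and only if $\calp$ is PBW of order two.
\end{enumerate}
When the PBW theorem of weight $\lambda$ holds, there are an $\BS$-module $Y$ and a natural isomorphism of $\calp$-algebras $\env_\lambda(D)\cong A_0(D)*\calp(Y(D))$.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Assume the stated condition for $\lambda$. We construct an increasing sequence of pairs $(B_n(D),A_n(D),d)$, functorial in the $\calq_\lambda$-algebra $D$, with the following two properties.
\begin{itemize}
\item[(i)] $B_n(D)$ and $A_n(D)$ are naturally isomorphic to Schur functors of the underlying space of $D$.
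\item[(ii)] For abelian $D$ the pair is graded and $d$ is injective.
\end{itemize}
For $n=0$ we have already noted (ii). Property (i) is clear for $\lambda=1$. For $\lambda=0$ it follows from Proposition~\ref{pp:two} and Lemma~\ref{lem:free}.

Given the $n$-th pair, fix the isomorphisms in (i). Every linear map between abelian algebras is a homomorphism, so on abelian algebras $d$ is an injective morphism of Schur functors. Choose a Schur functor $Y_n$ complementary to its image. By (i) this gives a natural map $\iota:Y_n(D)\to A_n(D)$ for every $D$. The map
\begin{equation}\label{eq:bij}
d+\iota:\ B_n(D)\oplus Y_n(D)\longrightarrow A_n(D)
\end{equation}
is bijective for abelian $D$, and hence for all $D$ by Lemma~\ref{lem:tri}. Let the next pair be the extension along $\iota$. It satisfies (i) by Lemma~\ref{lem:cop} and (ii) by Lemma~\ref{lem:ext}(b).

Let $B$ and $A$ be the unions of the $B_n(D)$ and of the $A_n(D)$. By Eq.~\eqref{eq:bij}, $d$ is injective on each $B_n(D)$, and $A_n(D)\subseteq d(B_{n+1}(D))$. So $d:B\to A$ is bijective. Let $P:A\to B\subseteq A$ be its inverse. The graph $\Gamma_P=\{b+\epsilon\,db\mid b\in B\}$ is a subalgebra, so $P$ is a Rota-Baxter operator of weight $\lambda$.

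A homomorphism from $A$ to a Rota-Baxter algebra $S$ commutes with the operators exactly when it is a realization of $(B,A,d)$. By Lemmas~\ref{lem:ext}(a) and~\ref{lem:init}, these realizations correspond bijectively to the $\calq_\lambda$-algebra homomorphisms $D\to S$. Therefore
$$\env_\lambda(D)\cong A=A_0(D)*\calp(Y(D)),\qquad Y=\bigoplus_nY_n.$$
By Lemma~\ref{lem:cop} this is a Schur functor of $D$. So the PBW theorem holds by Lemma~\ref{lem:free}.

\smallskip
\emph{Necessity in weight one.} Let $A$ be a $\calp$-algebra and let $D=A\times\bfk z$ be its direct product with a one dimensional abelian algebra. The zero operator makes $D$ a $\calq_1$-algebra with $\omega_{[n]}=\omega$. So $j$ restricts to a $\calp$-algebra homomorphism on $A$, and there is a well-defined map
$$\rho_A:U_\calp(A)\to\env_1(D),\qquad \omega(a_1,\ldots,a_n,-)\mapsto\omega(ja_1,\ldots,ja_n,P^2jz).$$
It shifts the filtration by one, and from the formula we have
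\begin{equation}\label{eq:square}
(\gr\rho_A)\circ\kappa_A=\kappa_D\circ\rho_{A^0}.
\end{equation}
By hypothesis $\kappa_D$ is injective. By Lemma~\ref{lem:free}, it is therefore enough to show that $\rho_V$ is injective for abelian $V$.

Consider the $\calp$-algebra
$$S=\big(V\ltimes\Phi(V)z_2\big)\times\bfk z_0\times\bfk z_1.$$
Its first factor is the split null extension of $V$ by the free module on $z_2$, and its other factors are abelian. Let $Pz_0=z_1$, $Pz_1=z_2$, and let $P$ vanish on the first factor. All products of elements of $P(S)$ vanish, and $P$ kills all products. So both sides of Eq.~\eqref{eq:rb} are zero. The space $V\oplus\bfk z_0$ is an abelian $\calq_1$-subalgebra of $S$. The homomorphism $\env_1(V\times\bfk z)\to S$ induced by $z\mapsto z_0$ sends $\rho_V(u)$ to $uz_2$. Hence $\rho_V$ is injective.

\smallskip
\emph{Necessity in weight zero.} Let $(B,M)$ be a free $\calp_+$-algebra, graded by the number of generators. Let $e$ be the derivation of $B\ltimes M$ that multiplies by the degree. It is invertible, so $e^{-1}$ is a Rota-Baxter operator of weight zero. Let $D$ be the resulting $\calq_0$-algebra. The map $e:B\to D_\star$ is a homomorphism, and for $m\in M$ in position $i$ we have
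$$\omega_{\{i\}}(eb_1,\ldots,m,\ldots,eb_n)=\omega(b_1,\ldots,m,\ldots,b_n).$$
Hence there is a filtered homomorphism
$$\rho:T(B,M)\to\env_0(D),\qquad b\mapsto Pj(eb),\quad m\mapsto jm.$$
The same formulas define $\rho^0:T(B^0,M^0)\to\env_0(D^0)$, and $(\gr\rho)\circ\kappa_{(B,M)}=\kappa_D\circ\rho^0$ as in Eq.~\eqref{eq:square}. By Lemma~\ref{lem:free} and Proposition~\ref{pp:two}, it is enough to show that $\rho^0$ is injective.

Let $S=T(B^0,M^0)\times\widetilde B$, where $\widetilde B$ is an abelian copy of $B$. Let $P\tilde b=e^{-1}b\in B^0$ and let $P$ vanish on the first factor. Again both sides of Eq.~\eqref{eq:rb} are zero. Since $B^0$ acts trivially on $M^0$ and on $\widetilde B$, the map $b+m\mapsto\tilde b+m$ is a homomorphism of $\calq_0$-algebras $D^0\to S$. The composite of $\rho^0$ with the induced map $\env_0(D^0)\to S$ fixes $B^0$ and $M^0$. So it is the inclusion of the first factor, and $\rho^0$ is injective.
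\end{proof}

Combining the theorem with Section~\ref{sec:exam} and Corollary~\ref{co:iter}, we obtain the following list. The statements on the commutative, associative and Lie operads themselves are due to Gubarev~\cite{G1,G2,G3}.

\begin{coro}
\begin{enumerate}
\item For any $\calp$, the PBW theorem of weight zero implies that of weight one.
\item Both theorems hold for connected free operads and for the operads of Lie and pre-Lie algebras.
\item The theorem of weight one holds for the commutative, associative and Lie operads and for all their iterated splittings. The theorem of weight zero fails for commutative, associative, Zinbiel and dendriform algebras.
\item Both theorems fail for Poisson, permutative, Leibniz and Jordan algebras, and for $n$-Lie and totally associative $n$-algebras with $n\ge3$.
\end{enumerate}
\end{coro}

\subsection{Other configurations and positive characteristic}
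We finish by explaining why Theorem~\ref{thm:main} concerns only two configurations and only characteristic zero.

For a set $J$ of leaves of a tree $\tau$ and a vertex $\omega$, let $J\sqcap\omega$ be the set of inputs of $\omega$ that lead to a leaf in $J$. In~\cite{PBG}, a configuration $\calc=(C_n)$ consists of sets $C_n$ of nonempty subsets of $[n]$, closed under passing from $J$ to any nonempty $J\sqcap\omega$. The element $\calc\Spl_J(\tau)$ is obtained by replacing each vertex $\omega$ of arity $\ell$ by $\omega_{J\sqcap\omega}$, or by $\sum_{I\in C_\ell}\omega_I$ if $J\sqcap\omega$ is empty. The relations of $\calc\Spl(\calp)$ are the $\calc\Spl_J(r)$, for the defining relations $r$ of $\calp$ and $J$ in $\calc$. The operad $\calc\RB(\calp)$ imposes Eq.~\eqref{eq:rb} on the generators, with $\lambda=1$ and with the sum restricted to $I\in C_n$. For $\BS$-invariant $\calc$ there is again a morphism $\xi:\calc\Spl(\calp)\to\calc\RB(\calp)$. The trivial configuration $C_n=\{[n]\}$ leaves $\calp$ unsplit.

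It was observed in~\cite[Section~2]{GK2} that the patterns $\cala$ and $\calb$ are distinguished by being closed under grafting. The remaining ones do not even admit a general embedding theorem.

\begin{prop}
Let $\calc$ be an $\BS$-invariant configuration with $C_1$ and $C_2$ nonempty, other than $\cala$, $\calb$ and the trivial one. Then $\xi$ is not injective for some operad with one binary operation and one relation.
\end{prop}

\begin{proof}
Exactly one of the three excluded configurations, say $\calc'$, has $C_2'=C_2$. If $|J|\ge2$, then $J\sqcap\omega=[2]$ at some vertex of a binary tree. If $J\ne[n]$, then $J\sqcap\omega$ is a singleton at some vertex of a binary tree. Hence $C_n\subseteq C_n'$ for all $n$, and there is $J\in C_n'\setminus C_n$ for some $n\ge3$.

Let $\calp$ have one binary operation with no symmetry and the relation $\tau=0$, where $\tau$ is the left comb with $n$ leaves. Then $\calc\RB(\calp)=\calc'\RB(\calp)$, so $\xi$ kills $\calc'\Spl_J(\tau)$. Any tree occurring in $\calc'\Spl_K(\tau)$ determines $K$: it is the set of leaves reached from the root by following, at each vertex $\omega_I$, the inputs in $I$. So the elements $\calc'\Spl_K(\tau)$ and their permutations have pairwise disjoint supports. Thus $\calc'\Spl_J(\tau)$ is nonzero in $\calc\Spl(\calp)$.
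\end{proof}

The maps $\kappa$ are defined over any field, but Theorem~\ref{thm:main}(a) fails in every positive characteristic.

\begin{exam}\label{ex:charp}
Let $\bfk$ have characteristic $p>0$. Let $\calp$ be generated by operations $\mu(x_1,x_2)$, $\nu(x;y_1,\ldots,y_p)$ and $\theta(x_1,x_2;y_1,\ldots,y_p)$, where $\nu$ is invariant under cyclic shifts of the $y_i$, with the relation
$$\sum_{i\in\mathbb Z/p}\theta(x_1,x_2;y_{1+i},\ldots,y_{p+i})=\nu(\mu(x_1,x_2);y_1,\ldots,y_p).$$
The algebra $U_\calp(A)$ is generated by the three operations with one input marked and the others filled from $A$. Its relations come from marking one variable in the displayed identity. Marking $x_1$ or $x_2$ gives homogeneous relations that do not involve the operations of $A$. Marking any $y_i$ gives one and the same family of relations. It expresses the generators $\theta(a_1,a_2;-,b_2,\ldots,b_p)$, which occur in no other relation, through other generators of no larger degree. After eliminating them, we have a homogeneous presentation that is independent of the operations of $A$. So $\kappa_A:U_\calp(A^0)\to\gr U_\calp(A)$ is bijective for every $A$.

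Now let $D$ have basis $a,c$, with $\mu(a,a)=c$ as its only nonzero product, and make it a $\calq_1$-algebra by the zero operator. For $w=P^2ja$ we have
$$\nu(jc;w,\ldots,w)=p\,\theta(ja,ja;w,\ldots,w)=0\quad\text{in }\env_1(D).$$
The corresponding element of $\env_1(D^0)$ is not zero. To see this, let $S$ have basis $a,a_1,a_2,c,s$, with $\nu(c;a_2,\ldots,a_2)=s$ as its only nonzero product. Put $Pa=a_1$, $Pa_1=a_2$ and $Pa_2=Pc=Ps=0$. Both sides of Eq.~\eqref{eq:rb} vanish, $a$ and $c$ span an abelian $\calq_1$-subalgebra, and the element in question maps to $s$. Hence $\kappa_D$ is not injective.
\end{exam}

\end{document}
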